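# HOLOMORPHIC EXTENSIONS FROM FINITELY MANY FAMILIES OF DISCS IN BOUNDED SYMMETRIC DOMAINS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $D$ be an irreducible bounded symmetric domain with Shilov boundary $S$, and let $A\subset D$ be a set contained in no proper totally geodesic complex submanifold of $D$. We show that a continuous function on $S$ which extends holomorphically along the standard discs through the points of $A$ extends holomorphically to $D$. For the ball this is the $n+1$ point theorem conjectured by M. Agranovsky. In higher rank it gives finite test sets, which may be far smaller than the dimension: three points suffice on every unitary group. For smooth functions any two points suffice, on every irreducible domain. The results follow from Liouville's theorem applied to the symbol of a Toeplitz operator along stationary discs which pass through $A$ many times.

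## 1. The main results

Let $\Delta$ be the open unit disc. Let $D$ be an irreducible bounded symmetric domain of rank $r$, realized as the open unit ball of the spectral norm $\|\cdot\|$ on $V=\mathbb C^n$. Write $S$ for its Shilov boundary, $G$ for the identity component of its automorphism group, and $K$ for the stabilizer of $0$, a group of linear maps. Let $\mathcal A$ be the algebra of continuous functions on $\overline D$ which are holomorphic on $D$. Let $H^1(S)$ be the closure of the polynomials in $L^1(S)$.

Given $a\in D$, choose $g\in G$ with $g(0)=a$ and put
$$s_a(w)z=g\bigl(w\,g^{-1}(z)\bigr)\qquad(w\in\overline\Delta,\ z\in\overline D).$$
This does not depend on $g$. The maps $w\mapsto s_a(w)u$, $u\in S$, are analytic discs attached to $S$. We call them the *discs through $a$*.

Let $X$ be $S$ or $D$. We say that $f\in L^1(X)$ satisfies $(H_a)$ if there is an integer $m\ge0$ such that
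$$\int_0^{2\pi}f\bigl(s_a(e^{i\theta})u\bigr)e^{ik\theta}\,d\theta=0\qquad(k>m,\ \text{a.e. }u\in X).\tag{1.1}$$
For $m=0$ this says that $f$ extends holomorphically along the discs. In general a pole of order at most $m$ is allowed at the center.

We call $A$ a *test set* if every $f\in C(S)$ which extends holomorphically along the discs through the points of $A$ extends to a function in $\mathcal A$. We call a nonempty set $A\subset D$ *generating* if it lies in no closed, connected, totally geodesic complex submanifold other than $D$. For instance, the origin together with a basis of $V$ lying in $D$ is generating.

**THEOREM 1.1.** *Let $A\subset D$ be generating, and let $f\in L^1(S)$ satisfy $(H_a)$ for every $a\in A$. Then $f\in H^1(S)$. If $f$ is continuous, it extends to a function in $\mathcal A$. In particular, $A$ is a test set.*

When $D$ is the ball, the discs are its sections by complex lines, and $A$ is generating if and only if it lies in no complex hyperplane. That all lines suffice goes back to [AV, S], and that the lines meeting an open set suffice to [AS]. M. Agranovsky [A1] conjectured that $n+1$ affinely independent points are enough. L. Baracco [B] proved this in $\mathbb C^2$. J. Globevnik [G2] gave another proof and noted the consequence in $\mathbb C^n$.

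Theorem 1.1 answers the corresponding question in higher rank. There, invariant algebras on $S$ were studied in [A2], and Morera theorems with infinitely many centers were proved for the classical domains in [KKM]. We know of no earlier finite test set when $r\ge2$. The proofs for the ball use sections of dimension two and the CR structure of the sphere, whereas $S$ is totally real for every domain of tube type. The number of points needed also behaves differently.

**COROLLARY 1.2.** *Let $D$ be the domain of $d\times d$ matrices of norm less than one, so that $S=U(d)$. Every triple of points of $D$ outside a proper real analytic subset of $D^3$ is a test set. If $d\ge4$, no pair of points is a test set.*

For smooth functions no condition on the position of the points is needed.

**THEOREM 1.3.** *Let $a,b\in D$, $a\ne b$. If $f\in C^\infty(S)$ satisfies $(H_a)$ and $(H_b)$, then $f$ extends to a function in $\mathcal A$.*

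For holomorphic extensions in the ball this is due to Agranovsky [A1] for real analytic functions and to Globevnik [G1] for smooth ones.

For functions on $D$ the condition on $A$ is also necessary.

**THEOREM 1.4.** *A nonempty set $A\subset D$ is generating if and only if every $f\in L^\infty(D)$ which satisfies $(H_a)$ for all $a\in A$ agrees almost everywhere with a holomorphic function.*

The case $D=\Delta$, for functions continuous on $\overline\Delta$, is in [G1, G2].

Theorems 1.1 and 1.4 come from a statement about operators. Write $\operatorname{ord}_z h$ for the order of vanishing of $h$ at $z$. We consider linear maps $T\colon\mathcal A\to\mathcal O(D)$ such that, for some $C$ and some integer $N\geq 0$,
$$|Th(z)|\le C(1-\|z\|)^{-N}\sup_D|h|\qquad(h\in\mathcal A,\ z\in D).\tag{1.2}$$
We say that $T$ has *order at most $d$* if $Th(z)=0$ whenever $\operatorname{ord}_z h>d$. By (1.2) it is enough to check this for polynomials $h$. It means that $T=\sum_{|\alpha|\le d}c_\alpha\partial^\alpha$ with $c_\alpha\in\mathcal O(D)$.

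**THEOREM 1.5.** *Let $A$ be generating and let $T$ satisfy (1.2). Suppose that for each $a\in A$ there is an $m$ such that*
$$\operatorname{ord}_a Th\ge\operatorname{ord}_a h-m\qquad(h\in\mathcal A).\tag{1.3}$$
*Then $T$ has order at most $nN$.*

Conormal lifts of stationary discs come from L. Lempert [Le], and were applied to extension problems in [BTZ, B]. The idea of concluding with Liouville's theorem in a dual variable is due to A. Tumanov [T]; its version with polynomial growth is used in [G2]. The main additional step here is the construction in Sections 6 and 7 of a Zariski dense family of stationary discs.

## 2. Circle groups and generating sets

We use the following standard facts [Lo, FK].

**(a)** $G$ is a real form of a connected complex algebraic group $G^c$. This group acts on the compact dual of $D$, which contains $V$ as a Zariski open set. It contains the translations of $V$, and also the complexification $K^c\subset GL(V)$ of $K$, which is connected and acts irreducibly on $V$. If $g\in G^c$ and $z,g(z)\in V$, then $g'(z)\in K^c$. The elements of $G$ are holomorphic near $\overline D$ and preserve $\overline D$ and $S$, and $K$ is transitive on $S$. We have $s_a(w)\in G^c$ for $w\ne0$. We let $G^c$ act on covectors by
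$$g\cdot(z,\xi)=\bigl(g(z),\ \xi\circ g'(z)^{-1}\bigr).$$
The space $V^*$ carries the dual norm $\|\xi\|=\sup_D\operatorname{Re}\xi$.

**(b)** Each $u\in V$ can be written $u=\sum t_je_j$, where $\|u\|=t_1\ge\dots\ge t_r\ge0$ and the $e_j$ are orthogonal minimal tripotents. For $u\in bD$ let $\rho(u)$ be the number of $t_j$ equal to $1$, and let $e(u)$ be the sum of the corresponding $e_j$. Put $\xi_u=\langle\,\cdot\,,e(u)\rangle$, with a fixed $K$-invariant inner product. Then
$$\xi_u(u)=\|\xi_u\|>0.\tag{2.1}$$
The function $\rho$ is upper semicontinuous. The map $u\mapsto\xi_u$ is semialgebraic, and it is continuous on each set where $\rho$ is constant. Tripotents of the same rank are conjugate under $K$.

**(c)** Let $\sigma$ be the $K$-invariant probability measure if $X=S$, and normalized Lebesgue measure if $X=D$. Let $\mathcal H$ be the closure of the polynomials in $L^2(X,\sigma)$, that is, the Hardy or the Bergman space. Its reproducing kernel $\mathcal K(z,u)$ is a negative power of the generic norm. Hence $\mathcal K(0,u)=1$, and there is an $N$, depending only on $X$, such that
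$$|\mathcal K(z,u)|\le(1-\|z\|)^{-N}\qquad(z\in D,\ u\in\overline D).$$
For $g\in G$ there is a function $j_g$, holomorphic and without zeros near $\overline D$, such that $U_gh=j_g\cdot(h\circ g)$ is unitary on $L^2(X,\sigma)$ and preserves $\mathcal H$.

Let $Z_a\in\mathfrak g$ be the generator of the circle group $s_a(b\Delta)\subset G$.

**LEMMA 2.1.** *$A$ is generating if and only if the $Z_a$, $a\in A$, generate the Lie algebra $\mathfrak g$. In that case there are $a_1,\dots,a_M\in A$, possibly with repetitions, such that the products*
$$s_{a_M}(w_M)\cdots s_{a_1}(w_1)\qquad(w_j\in b\Delta)\tag{2.2}$$
*cover a nonempty open subset of $G$.*

**Proof.** The circle $s_a(b\Delta)$ preserves every closed, connected, totally geodesic complex submanifold through $a$. So $A$ is generating if the $Z_a$ generate $\mathfrak g$.

Conversely, let $A$ be generating, and let $\mathfrak h$ be the Lie algebra generated by the $Z_a$. We may assume that $0\in A$. In the Cartan decomposition $\mathfrak g=\mathfrak k+\mathfrak p$, the operator $\operatorname{ad}Z_0$ is zero on $\mathfrak k$ and is the complex structure on $\mathfrak p$. Hence $\mathfrak h=(\mathfrak h\cap\mathfrak k)+(\mathfrak h\cap\mathfrak p)$, and $\mathfrak h\cap\mathfrak p$ is a complex Lie triple system. The orbit $L$ of $0$ under the connected group with Lie algebra $\mathfrak h$ is therefore a closed, totally geodesic complex submanifold [H, Ch. IV].

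Let $a\in A$. Since $D$ has nonpositive curvature, $L$ has a unique point nearest to $a$. This point is fixed by $s_a(b\Delta)$, so it is $a$. Thus $A\subset L$, whence $L=D$ and $\mathfrak h\supset\mathfrak p+[\mathfrak p,\mathfrak p]=\mathfrak g$.

Finally, choose a word (2.2) and a point at which the rank of the product map is as large as possible. Near this point the image is a submanifold. Each right invariant field $Z_a$ is tangent to it, since otherwise one more factor would increase the rank. The same then holds for all brackets, so the submanifold is open. ∎

In particular, a generating set has at least two points and contains a finite generating set.

## 3. Proofs of Theorems 1.1 and 1.4 assuming Theorem 1.5

For $f\in L^1(X)$ define the Toeplitz operator
$$T_fh(z)=\int_X f(u)h(u)\mathcal K(z,u)\,d\sigma(u).$$
By (c) it satisfies (1.2), with $N$ independent of $f$. For bounded $f$, and then by approximation for all $f$,
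$$U_gT_f=T_{f\circ g}U_g\qquad(g\in G).\tag{3.1}$$

**LEMMA 3.1.** *If $f$ satisfies (1.1), then $T_f$ satisfies (1.3) with the same $a$ and $m$.*

**Proof.** By (3.1) we may take $a=0$. If $\operatorname{ord}_0h\ge l$, then under $u\mapsto e^{i\theta}u$ the function $fh$ contains only frequencies $\ge l-m$. The part of $\mathcal K(z,u)$ of degree $j$ in $z$ has frequency $-j$ in $u$. Its integral against $fh$ therefore vanishes for $j<l-m$. ∎

**LEMMA 3.2.** *If $f\in L^\infty(X)$ and $T_f$ has finite order, then $f\in\mathcal H$.*

**Proof.** The operator $T_f$ is bounded on $\mathcal H$. Suppose that it has order at most $d$, where $d\ge1$, and let $P(z,\xi)$ be the part of degree $d$ of its symbol. Let $M_\xi$ be multiplication by $\xi\in V^*$.

The $d$-fold commutator $R=[\cdots[T_f,M_\xi],\dots,M_\xi]$ is multiplication by $d!\,P(\cdot,\xi)$. Thus $R$ is the commutator of a bounded operator with $M_\xi$, and it commutes with $M_\xi$. By the Kleinecke–Shirokov theorem [K], such an operator is quasinilpotent. But $\mathcal K(\cdot,z)$ is an eigenvector of $R^*$ with eigenvalue $d!\,\overline{P(z,\xi)}$. Hence $P=0$.

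Repeating this, we find that $T_f$ is multiplication by $F=T_f1\in\mathcal H$. Then $\int(f-F)\,p\,\overline q\,d\sigma=0$ for all holomorphic polynomials $p,q$. By the Stone–Weierstrass theorem, $f=F$. ∎

**Proof of Theorem 1.1.** By Lemma 3.1 and Theorem 1.5, $T_f$ has order at most $nN$. By (3.1) so does $T_{f\circ k}$ for every $k\in K$. The same is then true of $T_{f_\chi}$, where
$$f_\chi=\int_K\chi(k)\,f\circ k\,dk,\qquad\chi\in C(K).$$
Since $K$ is transitive on $S$, the function $f_\chi$ is bounded. So $f_\chi\in\mathcal H$ by Lemma 3.2. Letting $\chi$ run through an approximate identity gives $f\in H^1(S)$.

It follows that the Fourier components of $f$ under $u\mapsto e^{i\theta}u$ are homogeneous holomorphic polynomials. If $f$ is continuous, its Fejér means converge uniformly on $S$, and hence on $\overline D$. ∎

**Proof of Theorem 1.4.** If $A$ is generating, apply Lemma 3.1, Theorem 1.5 and Lemma 3.2 with $X=D$. Otherwise $A$ lies in a proper closed, connected, totally geodesic complex submanifold $L$. Then $\exp(-\operatorname{dist}(z,L))$, with the Bergman distance, is bounded, real and nonconstant. It is invariant under $s_a(b\Delta)$ for each $a\in A$. ∎

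## 4. The symbol along a stationary disc

Let $T$ satisfy (1.2). Its symbol is
$$E(z,\xi)=e^{-\xi(z)}\,T(e^{\xi})(z)=\sum_{k\ge0}E_k(z,\xi),\qquad E_k(z,\xi)=\frac1{k!}\,T\bigl((\xi-\xi(z))^k\bigr)(z).$$
It is holomorphic on $D\times V^*$, and (1.2) gives
$$|E(z,\xi)|\le C(1-\|z\|)^{-N}\exp\bigl(\|\xi\|-\operatorname{Re}\xi(z)\bigr).\tag{4.1}$$

Suppose that (1.3) holds at $a$ with $m=0$. The function $h_k=(\xi-\xi(a))^k/k!$ is bounded on $D$ by $(2\|\xi\|)^k/k!$, and $Th_k$ vanishes to order $k$ at $a$. Apply the Schwarz lemma to $Th_k$ on a fixed small ball about $a$, and sum over $k$. This gives
$$|E(z,\xi)|\le C\exp\bigl(C\|z-a\|\,\|\xi\|\bigr)\qquad(z\text{ near }a,\ \xi\in V^*).\tag{4.2}$$

We call $(\varphi,\xi)$ a *stationary pair for $A$* if it has the following properties.

(i) $\varphi$ is holomorphic near $\overline\Delta$, and $\varphi(\Delta)\subset D$.

(ii) $\xi$ is meromorphic near $\overline\Delta$ with values in $V^*$. Its poles are simple, lie in $\Delta$, and are mapped by $\varphi$ into $A$.

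(iii) $\operatorname{Re}\xi(\zeta)(\varphi(\zeta))=\|\xi(\zeta)\|$ for $\zeta\in b\Delta$.

(iv) There is a point $\mu\in\Delta$, not a pole of $\xi$, with $\varphi(\mu)\in A$.

**LEMMA 4.1.** *Let $T$ satisfy (1.2), and (1.3) with $m=0$ at each point of $A$. If $(\varphi,\xi)$ is a stationary pair for $A$, then*
$$E_k(\varphi(\zeta),\xi(\zeta))\equiv0\qquad(k>N).$$

**Proof.** For $x\in b\Delta$ put
$$\omega_x(\zeta)=\frac{-\overline x\,(\zeta-x)^2}{(\zeta-\mu)(1-\overline\mu\zeta)}.$$
On $b\Delta$ this equals $|\zeta-x|^2/|\zeta-\mu|^2\ge0$. For $t>1$ consider
$$F(\zeta)=E\bigl(\varphi(\zeta),\ t\,\omega_x(\zeta)\xi(\zeta)\bigr).$$
The poles of $\omega_x\xi$ in $\Delta$ are simple, and $\varphi$ maps them into $A$. By (4.2), $F$ is bounded near each of them. So $F$ is holomorphic on $\Delta$.

The function $\|\omega_x\xi\|-\operatorname{Re}(\omega_x\xi)(\varphi)$ vanishes on $b\Delta$ by (iii), and it is Lipschitz near $b\Delta$, uniformly in $x$. It is therefore $O(1-|\zeta|)$. The Schwarz–Pick lemma, applied to linear functionals of $\varphi$, gives $1-\|\varphi(\zeta)\|\ge c(1-|\zeta|)$ with $c>0$.

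Thus, for large $t$, (4.1) yields $|F|\le Ct^N$ on the circle $|\zeta|=1-1/t$, with $C$ independent of $x$ and $t$. By the maximum principle the same bound holds inside this circle.

Fix $\zeta_0\in\Delta$, different from $\mu$ and from the poles of $\xi$. The closed curve $x\mapsto\omega_x(\zeta_0)$ avoids $0$ and winds once around it. So every large $\tau\in\mathbb C$ has the form $t\,\omega_x(\zeta_0)$, with $t$ comparable to $|\tau|$. The entire function $\tau\mapsto E(\varphi(\zeta_0),\tau\xi(\zeta_0))$ is therefore $O(|\tau|^N)$. By Liouville's theorem it is a polynomial of degree at most $N$. ∎

We will also use an elementary observation.

**LEMMA 4.2.** *Let $T$ satisfy (1.2), let $z\in D$, and let $Y\subset V^*$ span $V^*$. Suppose that*
$$T\bigl(p\,(\xi-\xi(z))^{N+1}\bigr)(z)=0$$
*for all $\xi\in Y$ and all polynomials $p$. Then $Th(z)=0$ whenever $\operatorname{ord}_zh>nN$.*

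**Proof.** Choose a basis $\xi_1,\dots,\xi_n\in Y$. In a monomial of degree greater than $nN$ in the functions $\xi_j-\xi_j(z)$, some exponent exceeds $N$. ∎

## 5. Smooth functions. Proof of Theorem 1.3

We may assume that $a=0$. Put $u=b/\|b\|$. By (2.1), $(\zeta u,\ \xi_u/\zeta)$ is a stationary pair for $\{0,b\}$, with $\mu=\|b\|$.

Let $\mathcal M$ be the space of all $f\in C^\infty(S)$ which satisfy $(H_0)$ and $(H_b)$. Let $f\in\mathcal M$, let $m$ serve in (1.1) at both points, and put $q=\xi_u^m(\xi_u-\xi_u(b))^m$. For every polynomial $p$, the operator $h\mapsto q\,T_f(ph)$ satisfies the hypotheses of Lemma 4.1. Since $q(\zeta u)\not\equiv0$, we get
$$T_f\bigl(p\,(\xi_u-\xi_u(\zeta u))^{N+1}\bigr)(\zeta u)=0\qquad(\zeta\in\Delta).$$
At $\zeta=0$ this reads
$$\int_Sf\,p\,\xi_u^{N+1}\,d\sigma=0\qquad(f\in\mathcal M).\tag{5.1}$$
Here $N$ depends neither on $f$ nor on $m$.

The eigenvalues of $\operatorname{ad}Z_0$ and of $\operatorname{ad}Z_b$ are $0,\pm i$. So differentiation along a vector field in $\mathfrak g$ increases the number $m$ in (1.1) by at most one. Hence $\mathcal M$ is invariant under $\mathfrak g$.

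Fix $f\in\mathcal M$ and a polynomial $p$, and consider
$$\Phi(g)=\int_S(f\circ g)\,p\,\xi_u^{N+1}\,d\sigma\qquad(g\in G).$$
The substitution $v\mapsto g^{-1}(v)$ shows that $\Phi$ is real analytic. By (5.1), applied to the derivatives of $f$, all derivatives of $\Phi$ vanish at the identity. Thus $\Phi\equiv0$.

Since $\sigma$ is $K$-invariant, we may replace $\xi_u$ here by $\xi_u\circ k$ for any $k\in K$. These covectors span $V^*$. Lemma 4.2 now gives $T_{f\circ g}h(0)=0$ whenever $g\in G$ and $\operatorname{ord}_0h>nN$. By (3.1), $T_f$ has order at most $nN$. Lemma 3.2 gives $f\in\mathcal H$, and the Fejér means give the extension in $\mathcal A$. ∎

## 6. Stationary discs through many points, Part 1

Without smoothness, the linear discs of Section 5 do not suffice. In this section and the next, $A$ is a finite generating set.

Let $c_1,\dots,c_l\in D$, where $l\ge1$. Let $\beta_1,\dots,\beta_l$ be automorphisms of $\Delta$ with distinct zeros $\lambda_1,\dots,\lambda_l$, which we call *nodes*. In analogy with the Schur algorithm, form the product
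$$\Gamma(\zeta)=s_{c_l}(\beta_l(\zeta))\circ\dots\circ s_{c_1}(\beta_1(\zeta))\qquad(\zeta\in\overline\Delta).$$
If $\zeta$ is not a node then $\Gamma(\zeta)\in G^c$, and if $\zeta\in b\Delta$ then $\Gamma(\zeta)\in G$. At the node $\lambda_j$, the map $\Gamma(\lambda_j)$ is constant on $\overline D$, with value
$$a_j=s_{c_l}(\beta_l(\lambda_j))\cdots s_{c_{j+1}}(\beta_{j+1}(\lambda_j))\,c_j.\tag{6.1}$$
We call $\Gamma$ a *chain of length $l$* if every $a_j$ belongs to $A$.

Given a chain $\Gamma$ and $b\in A$, put $\gamma(\zeta)=\Gamma(\zeta)^{-1}b$. Away from the nodes this is a holomorphic map into the compact dual. We call $(\Gamma,b,\mu)$ an *extremal triple* if $\mu\in\Delta$ is not a node and is a boundary point of the open set $\{\zeta:\gamma(\zeta)\in D\}$. In that case
$$u=\gamma(\mu)\in bD.$$

Extremal triples exist. Take distinct $a,b\in A$ and $g\in G$ with $g(0)=a$, and let $\Gamma(\zeta)=s_a(\zeta)$ and $\mu=\|g^{-1}(b)\|$.

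**LEMMA 6.1.** *For an extremal triple, $(\varphi(\zeta),\xi(\zeta))=\Gamma(\zeta)\cdot(u,\xi_u)$ is a stationary pair for $A$.*

**Proof.** The map $(w,z)\mapsto s_c(w)z$ is holomorphic near $\overline\Delta\times\overline D$ and sends $\Delta\times\overline D$ into $D$. This gives (i).

The derivative of this map in $z$ is $w$ times an invertible holomorphic matrix. Hence $\Gamma(\zeta)'(u)$ is $\beta_1(\zeta)\cdots\beta_l(\zeta)$ times an invertible holomorphic matrix. So $\xi$ has only simple poles, located at the nodes, where $\varphi(\lambda_j)=a_j\in A$. This gives (ii). Also $\varphi(\mu)=b$, which gives (iv).

Let $\zeta\in b\Delta$, $g=\Gamma(\zeta)$ and $z\in\overline D$. The map $g^{-1}$ sends the segment from $g(u)$ to $z$ to a curve in $\overline D$ starting at $u$. By (2.1), $\operatorname{Re}\xi_u$ attains its maximum over $\overline D$ at $u$. Differentiating along the curve gives $\operatorname{Re}\xi(\zeta)(z-g(u))\le0$, which is (iii). ∎

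## 7. Stationary discs through many points, Part 2

By adding a node close to $1$, we can rotate $\Gamma(1)$ about any point of $A$ while hardly changing $u$.

**LEMMA 7.1.** *Let $(\Gamma,b,\mu)$ be an extremal triple of length $l$, let $a\in A$, and let $w\in b\Delta\setminus\{1\}$. There are extremal triples $(\Gamma_\nu,b,\mu_\nu)$ of length $l+1$ whose points $u_\nu\in bD$ satisfy*
$$u_\nu\to u,\qquad\Gamma_\nu(1)\to s_a(w)\Gamma(1).$$

**Proof.** Choose $\kappa_\nu\to0$ with $\operatorname{Re}\kappa_\nu>0$ and $-\kappa_\nu/\overline{\kappa_\nu}=w$. Put
$$\beta^\nu(\zeta)=\frac{\eta-\kappa_\nu}{\eta+\overline{\kappa_\nu}},\qquad\eta=\frac{1-\zeta}{1+\zeta}.$$
Then $\beta^\nu$ is an automorphism of $\Delta$ with $\beta^\nu(1)=w$. Its zero tends to $1$, and $\beta^\nu\to1$ uniformly on compact subsets of $\Delta$. Define
$$\Gamma_\nu(\zeta)=s_a(\beta^\nu(\zeta))\circ s_{c_l^\nu}(\beta_l(\zeta))\circ\dots\circ s_{c_1^\nu}(\beta_1(\zeta)).$$
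Its value at the new node is $a$.

We determine $c_l^\nu,\dots,c_1^\nu$, in this order, by requiring that the value at $\lambda_j$ remain $a_j$. As in (6.1), the $j$th equation has the form $M_j^\nu c_j^\nu=a_j$, where $M_j^\nu\in G^c$ involves only centers already chosen. Inductively, $M_j^\nu$ converges to the element of $G^c$ acting on $c_j$ in (6.1). Hence $c_j^\nu\to c_j$. For large $\nu$ the new centers lie in $D$, so $\Gamma_\nu$ is a chain, and $\Gamma_\nu(1)\to s_a(w)\Gamma(1)$.

Near $\mu$, the maps $\gamma_\nu=\Gamma_\nu^{-1}b$ take values in $V$ and converge uniformly to $\gamma$. Let $U$ be any small disc centered at $\mu$. The subharmonic function $\|\gamma\|$ equals $1$ at $\mu$ and takes values less than $1$ in $U$. By the maximum principle it also takes values greater than $1$ in $U$.

For large $\nu$ the same is true of $\|\gamma_\nu\|$, so $U$ contains a boundary point $\mu_\nu$ of $\{\|\gamma_\nu\|<1\}$. Letting $U$ shrink, we can arrange that $\mu_\nu\to\mu$. Then $u_\nu=\gamma_\nu(\mu_\nu)\to u$. ∎

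Let $\rho_0$ be the least value of $\rho(u)$ over all extremal triples, and call a triple *minimal* if $\rho(u)=\rho_0$. Suppose that the triple in Lemma 7.1 is minimal. Since $\rho$ is upper semicontinuous, the new triples are minimal for large $\nu$. Consequently
$$\xi_{u_\nu}\to\xi_u.\tag{7.1}$$

By (b), the covectors $\xi_u$ of all minimal triples lie in a single $K^c$-orbit $Y\subset V^*$. This orbit is smooth and irreducible, and it spans $V^*$. By (a), $V\times Y$ is the part over $V$ of a single $G^c$-orbit.

Let $\Sigma_l\subset D\times Y$ be the set of all points $\Gamma(\zeta)\cdot(u,\xi_u)$, where the triple is minimal of length $l$ and $\zeta\in\Delta$ is not a node. The group $G$, the maps $(c,w)\mapsto s_c(w)$ and $u\mapsto\xi_u$, and all the conditions imposed above are semialgebraic. By the Tarski–Seidenberg theorem, $\Sigma_l$ is semialgebraic.

**LEMMA 7.2.** *For some $l$, the set $\Sigma_l$ is Zariski dense in $V\times Y$.*

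**Proof.** Let $B_l\subset\overline D\times V^*$ be the closure of the set of points $\Gamma(1)\cdot(u,\xi_u)$ given by minimal triples of length $l$. Letting $\zeta\to1$ shows that $B_l\subset\overline{\Sigma_l}$. Lemma 7.1, (7.1) and continuity give
$$s_a(w)\cdot B_l\subset B_{l+1}\qquad(a\in A,\ w\in b\Delta).$$

Take a minimal triple, of length $l_0$ say, and put $y=\Gamma(1)\cdot(u,\xi_u)\in V\times Y$. By Lemma 2.1, the closure of $\Sigma_{l_0+M}$ contains $g\cdot y$ for all $g$ in a nonempty open subset of $G$.

Let a polynomial $P$ vanish on $\Sigma_{l_0+M}$. The rational function $g\mapsto P(g\cdot y)$ on $G^c$ vanishes on an open subset of the real form $G$, and so it vanishes identically. Hence $P$ vanishes on $V\times Y$. ∎

**LEMMA 7.3.** *For this $l$, a holomorphic function $F$ on $D\times Y$ which vanishes on $\Sigma_l$ vanishes identically.*

**Proof.** A semialgebraic set is a finite union of images of open cubes under real analytic semialgebraic maps [BCR, Proposition 2.9.10]. Since $V\times Y$ is irreducible, one such map $\psi$ for $\Sigma_l$ has Zariski dense image.

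The components of $\psi$ are algebraic functions, and they generate a field of transcendence degree $\dim(V\times Y)$ over $\mathbb C$. By the Jacobian criterion, their matrix of partial derivatives has this complex rank at some point of the cube. Near that point, the holomorphic extension of $\psi$ is a submersion into $D\times Y$.

The function $F\circ\psi$ vanishes at the real points, so it vanishes identically. Thus $F$ vanishes on an open subset of the connected manifold $D\times Y$. ∎

## 8. Completing the proof of Theorem 1.5

By Lemma 2.1 we may assume that $A$ is finite. Multiply $T$ by a nonzero polynomial which vanishes to sufficiently high order on $A$. This changes neither $N$ nor the order of $T$, and it gives (1.3) with $m=0$.

Let $p$ be a polynomial, and let $E$ be the symbol of the operator $h\mapsto T(ph)$. This operator satisfies (1.2) with the same $N$, and (1.3) with $m=0$. By Lemmas 4.1 and 6.1, $E_{N+1}$ vanishes on every $\Sigma_l$. By Lemma 7.3 it vanishes on $D\times Y$. That is,
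$$T\bigl(p\,(\xi-\xi(z))^{N+1}\bigr)(z)=0\qquad(z\in D,\ \xi\in Y).$$
Since $Y$ spans $V^*$, Lemma 4.2 shows that $T$ has order at most $nN$. This proves Theorem 1.5, and with it Theorems 1.1 and 1.4. ∎

## 9. The number of points. Proof of Corollary 1.2

**PROPOSITION 9.1.** *Suppose that the subgroup $H\subset G^c$ generated by the groups $s_a(\mathbb C^*)$, $a\in A$, has no open orbit in the compact dual. Then for every $k$ there is an $f\in C^k(S)$ which extends holomorphically along all discs through the points of $A$, but does not extend to a function in $\mathcal A$. If $n>3r+1$, this applies to every set of two points.*

**Proof.** The group $H$ is connected and algebraic. By Rosenlicht's theorem [R], there is a nonconstant $H$-invariant rational function $p/q$ on $V$. No nonzero polynomial vanishes on an open subset of $S$, so $p/q$ takes two different values on $S\cap\{q\ne0\}$. Choose $\chi\in C_c^\infty(\mathbb C)$ equal to $1$ near one of these values and to $0$ near the other. Put
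$$f=q^M\chi(p/q),$$
with $f=0$ where $q=0$. For large $M$ we have $f\in C^k(S)$. On the boundary of each disc through a point of $A$, the function $f$ is a constant multiple of $q^M$, so it extends along the disc.

Suppose that $f$ were the restriction of some $F\in\mathcal A$. The function $f$ vanishes on a nonempty open set $U\subset S$. Restricting $F$ to the discs through $0$, we see that $F=0$ on $tU$ for $0<t<1$. By real analyticity $F=0$ on $tS$. Hence $f\equiv0$, a contradiction.

Now let $A=\{0,b\}$, where $b=\sum t_je_j$. The tripotents $e_j$ determine $r$ commuting copies of $\mathfrak{su}(1,1)$ in $\mathfrak g$, each normalized by $Z_0$. The corresponding group moves $0$ to $b$. So $Z_0$ and $Z_b$ lie in a Lie algebra of dimension at most $3r+1$, and $\dim H\le3r+1$. ∎

**Proof of Corollary 1.2.** Here $n=d^2$ and $r=d$, so Proposition 9.1 excludes pairs when $d\ge4$. By Lemma 2.1, the triples which are not generating form a real analytic subset of $D^3$. It remains to find one generating triple.

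With the matrix units $E_{ij}$, take
$$0,\qquad B=\operatorname{diag}(b_1,\dots,b_d),\qquad C=\tfrac12\sum_{j<d}E_{j,j+1},$$
where $1>b_1>\dots>b_d>0$. A closed, connected, totally geodesic complex submanifold through $0$ has the form $D\cap J$, where $J$ is a complex linear subspace closed under $(x,y,z)\mapsto xy^*z+zy^*x$.

Suppose that $B,C\in J$. The odd powers of $B$ show that every $E_{jj}$ lies in $J$. Applying the map $y\mapsto E_{jj}y^*E_{j+1,j+1}+E_{j+1,j+1}y^*E_{jj}$ to $C$, and then once more, gives $E_{j+1,j}\in J$ and $E_{j,j+1}\in J$. For distinct $i,k,j$, the product of $E_{ik},E_{kk},E_{kj}$ is $E_{ij}$. Hence $J=V$. ∎

## 10. Remarks and open questions

**Remark.** In Theorem 1.3, the class $C^\infty$ cannot in general be replaced by any $C^k$. For the ball this is shown in [G1], and for $n>3r+1$ it follows from Proposition 9.1.

**Example 10.1.** Theorems 1.1 and 1.3 fail for reducible domains. Let $A$ be a finite subset of the curve $z_2=z_1^2/2$ in the bidisc, and put
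$$f(z)=\frac{\prod_{a\in A}(z_1-a_1)}{z_2-z_1^2/2}.$$
This function is real analytic on the torus and does not extend holomorphically to the bidisc. By Rouché's theorem, the denominator has exactly one zero on each disc through a point of $A$. This zero is at the center, where the numerator also vanishes. So $f$ extends along all these discs. Yet $A=\{(0,0),(1/2,1/8)\}$ is generating.

**Remark.** For the ball of dimension at least two, every test set is generating, as the function $z_n^2/\overline{z_n}$ shows. In higher rank we have shown that generating sets are test sets, and that the sets in Proposition 9.1 are not. We have not decided the remaining cases.

**QUESTION.** *Let $r\ge2$, and let $A$ be a set which is not generating, but for which the group $H$ of Proposition 9.1 has an open orbit. When is $A$ a test set?*
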